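\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cSM}{{\mathcal{SM}}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sF}{{\sf F}}
\newcommand{\sT}{{\sf T}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

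\title[Blow-up for the Ericksen-Leslie Equations]{Finite Time Blow-up for the Ericksen-Leslie Equations with General Leslie Stress and Arbitrary Frank Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 76A15, 35B44, 35K59, 58E20}
\keywords{Ericksen-Leslie equations, Oseen-Frank energy, finite time blow-up, Hopf invariant, maximal regularity, small energy estimate}

\begin{abstract}
The Ericksen-Leslie equations are considered in a bounded three-dimensional domain with no-slip and uniform strong anchoring conditions. The splay, twist and bend constants are arbitrary positive numbers, and the Leslie coefficients are only required to be strictly dissipative. Every strong solution with a topologically non-trivial initial director is shown to blow up in finite time, provided the domain is star-shaped or the initial energy $\sE_0$ is small. The life span is at most $C\log(1+\sE_0^2)$. In a star-shaped domain, every smooth datum is a limit, in the energy norm, of data which blow up. The proof combines maximal regularity with a small energy estimate for the Oseen-Frank functional, which is obtained {\em without} a monotonicity formula and {\em without} any minimality assumption.
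\end{abstract}

\maketitle

\section{Introduction: Singularities in the general Ericksen-Leslie model}

The hydrodynamic theory of nematic liquid crystals is due to Ericksen \cite{Eri62} and Leslie \cite{Les68}. It couples the velocity $u$ of an incompressible fluid to a unit vector field $d$, the director. We refer to \cite{Ste04} for the physical background and to \cite{LW14} for a mathematical survey.

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary and outer normal $n$, and fix $e\in\Sp$. With no-slip and uniform strong anchoring conditions, the isothermal model is
\begin{equation}\label{eq:el}
\left\{
\begin{array}{rll}
\cD_tu+\nabla\pi&=\dive(S_E+S_L)&\mbox{in }\Omega,\\
\dive u=0,\quad |d|&=1&\mbox{in }\Omega,\\
\gamma_1N+\gamma_2P_dDd&=h(d)&\mbox{in }\Omega,\\
u=0,\quad d&=e&\mbox{on }\partial\Omega,\\
u(0)=u_0,\quad d(0)&=d_0&\mbox{in }\Omega.
\end{array}\right.
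\end{equation}
Here $\cD_t=\partial_t+u\cdot\nabla$ and $P_d=I-d\otimes d$. The matrices $D$ and $V$ are the symmetric and the skew-symmetric part of $\nabla u=(\partial_ju_i)$, and $N=\cD_td-Vd$. The divergence of a matrix is taken row by row. The Oseen-Frank density $\psi=\psi(d,p)$, with $p=\nabla d$, is given by
\begin{align*}
2\psi={}&k_1(\dive d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2\\
&+(k_2+k_4)\big(\tr(\nabla d)^2-(\dive d)^2\big).
\end{align*}
It determines the molecular field and the Ericksen stress,
$$
h(d)=P_d\big(\dive\partial_p\psi-\partial_d\psi\big),\qquad S_E=-[\nabla d]^{\sf T}\partial_p\psi .
$$
The Leslie stress $S_L=S_L(d;D,N)$ is
$$
S_L=\alpha_1(d\cdot Dd)\,d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_4D+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd,
$$
with constants $\alpha_i$, and $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$.

This article answers the question {\em whether smooth solutions of \eqref{eq:el} develop singularities in finite time when the Frank constants are not equal}. They do, for all $k_1,k_2,k_3>0$ and all strictly dissipative Leslie coefficients. In a star-shaped domain this happens for {\em every} datum whose director is not homotopic to $e$.

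The local theory is well developed. For $\Omega=\R^3$ we mention Wang and Wang \cite{WW14} and Feng, Hong and Mei \cite{FHM20}. In bounded domains, Hieber and Pr\"uss \cite{HP17} treated the general Leslie stress with isotropic elasticity and Neumann conditions for $d$, without Parodi's relation $\alpha_2+\alpha_3=\gamma_2$. Hieber, Li and Wilke \cite{HLW25} extended this to anisotropic elasticity with the natural boundary condition, under some restrictions on the Frank constants.

The first three-dimensional singularities were found by Huang, Lin, Liu and Wang \cite{HLLW16} for the simplified system, in which $\psi=\frac12|\nabla d|^2$ and the Leslie stress is Newtonian. One of their examples is axisymmetric. The other is topological, in the spirit of the work of Chen and Ding \cite{CD90} on the harmonic map flow: in a ball, data of small energy with non-zero Hopf invariant blow up. The result closest to ours is due to Huang and Wang \cite{HW22}, who carried both examples over to the Leslie stress under Parodi's relation, still for $\psi=\frac12|\nabla d|^2$. For two-dimensional constructions see \cite{LLWWZ22,CHX23}. The cusps found in \cite{CHL20} belong to the model with director inertia, which is of a different type. To our knowledge, no finite time singularity of \eqref{eq:el} with unequal Frank constants has been established in the literature.

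The obstacle is the following. The topological argument needs to know that a map with small energy and small molecular field has small oscillation. For the Dirichlet energy this follows from the monotonicity formula. For the Oseen-Frank energy the validity of such a formula is a well-known open question, even for minimizers; see \cite{LW14}. The small energy estimates in \cite{HKL86,CL18,DFWW26} circumvent it by comparison arguments. They apply to minimizers, and the time slices of a flow are not minimizers.

Our starting point is the idea of Hieber and Pr\"uss \cite{HP17}. One gives $d$ one derivative more than $u$ and multiplies the director equation by the conjugate of the time covariable. The system then becomes accretive, whether or not Parodi's relation holds. We use this multiplier on the level of bilinear forms, where it is insensitive to anisotropy and compatible with anchoring. It yields maximal regularity, a continuation criterion, and the dissipation of $\|h(d)\|_2^2$. To meet the anchoring condition we differentiate the equations in time, as Abels, Dolzmann and Liu \cite{ADL14} did for a $Q$-tensor model.

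The new ingredient is the missing small energy estimate. Every $H^2$-map has its own positive threshold below which the scaled energy decays. If these thresholds tended to zero along a sequence, the energy divided by the threshold would concentrate on curves. We select a curve of almost least density and show that it has to end somewhere, which the balance of forces forbids. The use of defect measures follows Lin \cite{Lin99}. Divergence-free stresses have also served as a substitute for monotonicity in recent work on anisotropic minimal surfaces \cite{DP26,FT26}; those results are not used here.

\section{Dissipation and the Balance of Forces}

For $d\in\Sp$, a symmetric trace-free matrix $D$ and a vector $N\perp d$, the rate of dissipation is
\begin{align*}
Q(d;D,N)={}&\alpha_1(d\cdot Dd)^2+\alpha_4|D|^2+(\alpha_5+\alpha_6)|Dd|^2\\
&+\gamma_1|N|^2+(\alpha_2+\alpha_3+\gamma_2)N\cdot Dd .
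\end{align*}
The following is assumed throughout.

\medskip\noindent
{\bf Assumption (P):} $k_1,k_2,k_3>0$, and $Q(d;D,N)>0$ for $(D,N)\ne0$.

\medskip\noindent
The second condition is the strict form of Leslie's inequalities,
\begin{gather*}
\gamma_1>0,\qquad\alpha_4>0,\qquad 2\alpha_1+3\alpha_4+2\alpha_5+2\alpha_6>0,\\
4\gamma_1(2\alpha_4+\alpha_5+\alpha_6)>(\alpha_2+\alpha_3+\gamma_2)^2 .
\end{gather*}
Constants $c,C>0$ depend only on $\Omega$, $e$ and the coefficients, unless indicated otherwise.

For skew-symmetric $V$ we have $S_L:V=-(\gamma_1N+\gamma_2Dd)\cdot Vd$ and $Vd\perp d$. Therefore
\begin{equation}\label{eq:accr}
\begin{split}
S_L(d;D,N):(D+V)+(\gamma_1N+\gamma_2P_dDd)\cdot(N+Vd)&=Q(d;D,N)\\
&\ge c(|D|^2+|N|^2).
\end{split}
\end{equation}

The last term in $\psi$ is a null Lagrangian. It does not contribute to $h$, it adds a gradient to $\dive S_E$, and its integral vanishes if $d=e$ on $\partial\Omega$. As in \cite{HKL86}, we may thus assume $k_2+k_4=\underline k:=\min\{k_1,k_2,k_3\}$. Then
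$$
2\psi=\underline k|\nabla d|^2+(k_1-\underline k)(\dive d)^2+(k_2-\underline k)(d\cdot\curl d)^2+(k_3-\underline k)|d\times\curl d|^2
$$
is a positive definite quadratic form in $\nabla d$.

For $y\in\R^3\setminus\{0\}$ write $\rho=|y|$ and $d=y/\rho$. We define a symmetric positive definite tensor $A(y)$, depending smoothly on $y$, by
$$
\tfrac12A(y)p:p=\psi(d,\rho^{-1}P_dp)+\tfrac12|p^{\sf T}d|^2 .
$$
For a non-vanishing field $y$ we have $\frac12A(y)\nabla y:\nabla y=\psi(d,\nabla d)+\frac12|\nabla\rho|^2$. Taking first variations gives
\begin{equation}\label{eq:h}
\dive(A(y)\nabla y)-\tfrac12A'(y)\nabla y:\nabla y=\rho^{-1}h(d)+(\Delta\rho)d .
\end{equation}

Finally, we set
\begin{gather*}
\cM=\{d\in H^2(\Omega;\Sp):d=e\mbox{ on }\partial\Omega\},\\
\sF(d)=\int_\Omega\psi(d,\nabla d)\,dx,\qquad \sE=\tfrac12\|u\|_2^2+\sF(d).
\end{gather*}
Maps in $\cM$ are extended by $e$ to $\R^3$. They are continuous, and $\nabla d\in L_6(\R^3)$.

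\begin{lemma}\label{lem:poh}
Let $d\in\cM$ and $\sT=\psi I+S_E$. Then $\dive\sT=-[\nabla d]^{\sf T}h(d)$ in $\Omega$. If $q\in\R^3$, $0\le\chi\in C_c^1(\R^3)$ and $(x-q)\cdot n\ge0$ on $\partial\Omega\cap\supp\chi$, then
\begin{equation}\label{eq:poh}
\int_\Omega\chi\psi\,dx\le C\int_\Omega|x-q|\big(|\nabla\chi|\psi+\chi|h(d)||\nabla d|\big)dx,
\end{equation}
where $C$ depends only on the Frank constants.
\end{lemma}

\begin{proof}
We have $\sT\in W^1_{3/2}(\Omega)$, and the formula for $\dive\sT$ follows from the chain rule and $\partial_id\perp d$. As $\psi$ is quadratic in $p$, we have $\tr\sT=\psi$ and $|\sT|\le C\psi$. On the boundary $\nabla d=\partial_nd\otimes n$, hence $\sT n=-\psi n$. So for $X=\chi\,(x-q)$,
$$
\int_\Omega\sT:\nabla X+\int_{\partial\Omega}\psi\,X\cdot n=\int_\Omega h(d)\cdot(X\cdot\nabla d).
$$
The boundary term is non-negative, and $\nabla X=\chi I+(x-q)\otimes\nabla\chi$.
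\end{proof}

\section{Background: Linear Theory and Sets of Finite Length}

We collect the classical results used below. The first is Lions' theorem; see \cite[Chapter 3]{LM72}.

\begin{proposition}\label{prop:lions}
Let $Y\hookrightarrow X\hookrightarrow Y'$ be a Gelfand triple of separable real Hilbert spaces and $J=(0,T)$. Let $\cA:Y\to Y'$ be bounded and linear, with $\langle\cA w,w\rangle\ge c\|w\|_Y^2$. For $f\in L_2(J;Y')$ and $w_0\in X$, the problem $\dot w+\cA w=f$, $w(0)=w_0$, has a unique solution in $H^1(J;Y')\cap L_2(J;Y)\hookrightarrow C(\bar J;X)$. It satisfies
$$
\|\dot w\|_{L_2(J;Y')}+\|w\|_{L_2(J;Y)}+\sup_J\|w\|_X\le C\big(\|f\|_{L_2(J;Y')}+\|w_0\|_X\big),
$$
where $C$ depends only on $c$ and $\|\cA\|$.
\end{proposition}

For the elliptic estimates we refer to \cite{GM12}. In a), the leading coefficients are H\"older continuous and $\nabla{\mathbb A}\,\nabla w$ is a perturbation of lower order.

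\begin{proposition}\label{prop:ell}
Let $\mathbb A$ be a tensor with ${\mathbb A}p:p\ge c|p|^2$.

{\rm a)} If ${\mathbb A}\in W^1_6(\Omega)$, then $w\mapsto-\dive({\mathbb A}\nabla w)$ is an isomorphism from $H^2\cap H_0^1(\Omega)$ onto $L_2(\Omega)$. Its inverse is bounded in terms of $c$, $\Omega$ and $\|{\mathbb A}\|_{W^1_6}$.

{\rm b)} Let $\mathbb A$ be constant, and let $\HH$ be $\R^3$, an open half-space, or empty. If $w\in H^1(B_1)$ vanishes outside $\HH$ and $\dive({\mathbb A}\nabla w)=0$ in $B_1\cap\HH$, then $\|\nabla w\|_{L_\infty(B_{1/2})}\le C\|\nabla w\|_{L_2(B_1)}$, where $C$ depends only on $c$ and $|{\mathbb A}|$.
\end{proposition}

In the next statement $\cH^1$ is the one-dimensional Hausdorff measure. For a) and c) see \cite[Theorems 2.22, 2.56, 2.83]{AFP00}, for b) see \cite[Chapter 3]{Fal85}, and for d) see \cite[2.10.11]{Fed69}.

\begin{proposition}\label{prop:gmt}
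Let $\mu$ be a Radon measure on an open set $U\subset\R^3$, and let $Z\subset U$ be a Borel set.

{\rm a)} If $\limsup_{s\to0}\mu(B_s(x))/2s\ge t$ for all $x\in Z$, then $\mu\ge t\,\cH^1\res Z$.

{\rm b)} A compact connected set $K$ with $\cH^1(K)<\infty$ is countably $\cH^1$-rectifiable, and $\cH^1(K)\ge\operatorname{diam}K$.

{\rm c)} Let $Z$ be countably $\cH^1$-rectifiable with locally finite $\cH^1$-measure. Let $m$ be the density of the absolutely continuous part of $\mu$ with respect to $\cH^1\res Z$. For $\cH^1$-a.e.\ $x\in Z$ there is a line $\Lambda$ through $0$ such that $s^{-1}\mu(x+s\,\cdot)\rightharpoonup m(x)\cH^1\res\Lambda$ as $s\to0$.

{\rm d)} $\int_\R\#(Z\cap\{x_3=t\})\,dt\le\cH^1(Z)$.
\end{proposition}

\section{Main Results}

Let $H^1_{0,\sigma}$ be the space of solenoidal fields in $H_0^1(\Omega;\R^3)$. Let $L_{2,\sigma}$ be its closure in $L_2$, and $H^{-1}_\sigma$ its dual. We work in the spaces
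$$
X_0=H^{-1}_\sigma\times L_2,\qquad X_{1/2}=L_{2,\sigma}\times H^1_0,\qquad X_1=H^1_{0,\sigma}\times(H^2\cap H_0^1).
$$
For a bounded interval $J$ we put $\EE(J)=H^1(J;X_0)\cap L_2(J;X_1)$, and we include $\sup_J\|\cdot\|_{X_{1/2}}$ in the norm of this space. A {\em strong solution} on $J$ is a pair $(u,d)$ with
$$
(u,d-e)\in H^2(J;X_0)\cap H^1(J;X_1)
$$
which satisfies \eqref{eq:el}, the momentum equation being read in $H^{-1}_\sigma$. Every solution that is smooth on $\bar J\times\overline\Omega$ is a strong solution.

If $u_0\in H^1_{0,\sigma}$ and $d_0\in\cM$, then the director equation determines the initial value $d_1\in L_2$ of $\partial_td$. The momentum equation then determines the initial value $u_1\in H^{-1}_\sigma$ of $\partial_tu$. The state manifold is
$$
\cSM=\{(u_0,d_0)\in H^1_{0,\sigma}\times\cM:\ (u_1,d_1)\in X_{1/2}\}.
$$
For smooth data the last requirement is just the compatibility condition $d_1=0$ on $\partial\Omega$. It holds, for instance, if $(u_0,d_0)=(0,e)$ near $\partial\Omega$.

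\begin{theorem}[Local Existence and Continuation]\label{thm:1}
For each $(u_0,d_0)\in\cSM$, problem \eqref{eq:el} has a unique strong solution on the compact subintervals of a maximal interval $[0,t^+)$. It satisfies
\begin{equation}\label{eq:energy}
\frac{d}{dt}\sE\le-c\big(\|\nabla u\|_2^2+\|h(d)\|_2^2\big).
\end{equation}
If $t^+<\infty$, then
\begin{equation}\label{eq:blow}
\limsup_{t\to t^+}\big(\|\nabla u(t)\|_2+\|\nabla^2d(t)\|_2\big)=\infty .
\end{equation}
\end{theorem}

The second result concerns the elastic energy alone. For $d\in\cM$, $x\in\R^3$ and $r>0$ we set
$$
\ell(d)=\big(1+\|h(d)\|_2^2\big)^{-1},\qquad
\Theta_d(x,r)=\frac1r\int_{B_r(x)}\psi(d,\nabla d)+\Big(\frac r{\ell(d)}\Big)^{1/2}.
$$

\begin{theorem}[Small Energy Estimate]\label{thm:2}
There are $\varepsilon_0,\beta,C>0$ such that the following holds for all $d\in\cM$.

{\bf a)} If $\Theta_d(x,r)\le\varepsilon_0$, then
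\begin{equation}\label{eq:holder}
|d(y)-d(\tilde y)|\le C\,\Theta_d(x,r)^{1/2}\Big(\frac{|y-\tilde y|}r\Big)^\beta,\qquad y,\tilde y\in B_{r/4}(x).
\end{equation}

{\bf b)} $\|d-e\|_\infty^6\le C\,\sF(d)\big(1+\|h(d)\|_2^2\big)$.
\end{theorem}

We call $d\in\cM$ {\em non-trivial} if it is not homotopic to $e$ relative to $\partial\Omega$. This is the case if its extension to $\R^3\cup\{\infty\}$ has non-zero Hopf invariant. We call $\Omega$ {\em star-shaped} if $(x-q)\cdot n\ge0$ on $\partial\Omega$ for some $q\in\Omega$.

\begin{theorem}[Finite Time Blow-up]\label{thm:3}
There are $\varepsilon_1,C>0$ with the following property. Let $(u_0,d_0)\in\cSM$ have energy $\sE_0$, and let $d_0$ be non-trivial. Suppose that $\Omega$ is star-shaped or that $\sE_0\le\varepsilon_1$. Then
$$
t^+\le C\log(1+\sE_0^2),
$$
and \eqref{eq:blow} holds.
\end{theorem}

\begin{corollary}[Abundance of Blow-up]\label{cor:4}
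{\bf a)} In every domain $\Omega$ there are smooth data with $u_0=0$ whose energy and life span are arbitrarily small.

{\bf b)} Let $\Omega$ be star-shaped and let $(u_0,d_0)\in\cSM$ be smooth. Then there are smooth data $(u_0,d_0^j)\in\cSM$ with $d_0^j\to d_0$ in $H^1$, all of which blow up in finite time.
\end{corollary}

\begin{remarks}
a) Theorem \ref{thm:3} needs no symmetry, and its hypothesis on $d_0$ is stable under uniformly small perturbations. The corresponding result in \cite{HW22} assumes equal Frank constants, Parodi's relation, a ball and small energy, and it gives $t^+<1$. For small energy our bound reads $t^+\le C\sE_0^2$. This is the power dictated by parabolic scaling.

b) The blow-up does not depend on the class of solutions chosen. Let the data be as in Theorem \ref{thm:3}. Consider any pair $(u,d)$ on $[0,T]$ with these data such that $d$ is continuous in $(t,x)$, $d(t)\in\cM$ for a.e.\ $t$, and \eqref{eq:energy} holds in integrated form on $[0,t]$ for a.e.\ $t$. Then \eqref{eq:gap} below gives $T\le C\sE_0^2$.

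c) Deleting $u$ from the proofs gives the same results for the Oseen-Frank gradient flow $\gamma_1\partial_td=h(d)$.

d) Theorem \ref{thm:2} is an a priori estimate for $H^2$-maps. It makes no claim about weak critical points, and it does not decide the monotonicity question. We also do not determine the location or the profile of the singularity.
\end{remarks}

\section{Maximal $L_2$-Regularity of the Linearization}

We first remove the constraint. We look for $(u,y)$ such that $(u,y/|y|)$ solves the equations in \eqref{eq:el} and $\rho=|y|$ solves $\partial_t\rho=\Delta\rho$. Let $M$ be a trace-free matrix with symmetric part $M^s$ and skew-symmetric part $M^a$, and let $\omega\in\R^3$. Put $N_0=\rho^{-1}P_d\,\omega-M^ad$ and
\begin{align*}
\Sigma(y)[M,\omega]&=S_L(d;M^s,N_0),\\
G(y)[M,\omega]&=\rho^{-1}(\gamma_1N_0+\gamma_2P_dM^sd)+(d\cdot\omega)d .
\end{align*}
Both expressions are linear in $(M,\omega)$. By \eqref{eq:h}, the problem for $(u,y)$ is equivalent to
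\begin{equation}\label{eq:ext}
\begin{aligned}
\partial_tu-\dive\Sigma(y)[\nabla u,\partial_ty]&=\dive F_1(y)[z,z]&&\mbox{in }H^{-1}_\sigma,\\
G(y)[\nabla u,\partial_ty]-\dive(A(y)\nabla y)&=F_2(y)[z,z]&&\mbox{in }L_2 .
\end{aligned}
\end{equation}
Here $z=(u,\nabla y)$, and $F_1(y),F_2(y)$ are bilinear maps depending smoothly on $y\ne0$. They collect the transport terms, the Ericksen stress and the term with $A'(y)$.

Freezing the coefficients at $a\in\cM$ and writing $Lw=-\dive(A(a)\nabla w)$, we arrive at the linear problem
\begin{equation}\label{eq:lin}
\begin{aligned}
\partial_tv-\dive\Sigma(a)[\nabla v,\partial_tw]&=\dive f&&\mbox{in }H^{-1}_\sigma,\\
G(a)[\nabla v,\partial_tw]+Lw&=g&&\mbox{in }L_2 .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:mr}
Let $a\in\cM$ with $\|a\|_{H^2}\le R$, and let $J=(0,T)$. For $f,g\in L_2(J\times\Omega)$ and $\bw_0\in X_{1/2}$, problem \eqref{eq:lin} has a unique solution $\bw=(v,w)\in\EE(J)$ with $\bw(0)=\bw_0$. It satisfies
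$$
\|\bw\|_{\EE(J)}\le C_R\big(\|\bw_0\|_{X_{1/2}}+\|(f,g)\|_{L_2(J\times\Omega)}\big),
$$
with $C_R$ independent of $T$.
\end{theorem}

\begin{proof}
{\em Step 1: Elimination of $\partial_tw$.} We have $G(a)[M,\omega]=\Gamma\omega+G(a)[M,0]$, where $\Gamma=\gamma_1P_a+a\otimes a$ is uniformly invertible. For $\bw=(v,w)\in X_1$ define $\omega=\omega(\bw)\in L_2$ by
\begin{equation}\label{eq:omega}
G(a)[\nabla v,\omega]=-Lw,
\end{equation}
and set $\cA\bw=(-\dive\Sigma(a)[\nabla v,\omega],-\omega)\in X_0$. Then \eqref{eq:lin} is equivalent to
$$
\dot\bw+\cA\bw=\big(\dive(f+\Sigma(a)[0,\Gamma^{-1}g]),\,\Gamma^{-1}g\big).
$$

{\em Step 2: Accretivity.} We equip $X_{1/2}$ with the inner product
$$
\int_\Omega v\cdot\tilde v+A(a)\nabla w:\nabla\tilde w .
$$
By Proposition \ref{prop:ell}a), the pairing $\langle v,\tilde v\rangle+\int_\Omega w\cdot L\tilde w$ extends it and identifies $X_0$ with $X_1'$, with constants depending only on $R$. Because of \eqref{eq:omega}, this pairing tests the director equation with $\omega$; this is the multiplier of \cite{HP17}. Apply \eqref{eq:accr} with $d=a$, $D+V=\nabla v$ and $N=N_0$. We obtain
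\begin{align*}
\langle\cA\bw,\bw\rangle&=\int_\Omega\Sigma(a)[\nabla v,\omega]:\nabla v+G(a)[\nabla v,\omega]\cdot\omega\\
&=\int_\Omega Q(a;(\nabla v)^s,N_0)+(a\cdot\omega)^2 .
\end{align*}
Now $\|\nabla v\|_2^2=2\|(\nabla v)^s\|_2^2$ and $|\omega|\le|N_0|+|\nabla v|+|a\cdot\omega|$. Hence
$$
\langle\cA\bw,\bw\rangle\ge c\big(\|\nabla v\|_2^2+\|\omega\|_2^2\big)\ge c\big(\|\nabla v\|_2^2+\|Lw\|_2^2\big)\ge c_R\|\bw\|_{X_1}^2 ,
$$
and Proposition \ref{prop:lions} applies.
\end{proof}

\section{Decay of the Scaled Energy}

For $b\in\Sp$ let $\phi_b(p)=\frac12A(b)p:p$. By Proposition \ref{prop:ell}b) there is $C_1$ such that, for every $w$ as in that statement with ${\mathbb A}=A(b)$,
\begin{equation}\label{eq:lindecay}
\int_{B_s}\phi_b(\nabla w)\le C_1s^3\int_{B_1}\phi_b(\nabla w),\qquad 0<s\le\tfrac12 .
\end{equation}
Fix $\theta\in(0,\frac1{16}]$ with $C_1\theta^2\le\frac18$, and define $\beta>0$ by $\theta^{2\beta}=\frac12$. The {\em threshold} of $d\in\cM$ is
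$$
\lambda(d)=\inf\big\{\Theta_d(x,r):\ x\in\R^3,\ r>0,\ \Theta_d(x,\theta r)>\tfrac12\Theta_d(x,r)\big\},
$$
where $\inf\emptyset=\infty$. Since $\nabla d\in L_6$, we have $\Theta_d(x,\theta r)\le C_d\,r+\frac14(r/\ell(d))^{1/2}$. So the radii occurring in the infimum are bounded away from zero, and $\lambda(d)>0$.

If $B_s(\tilde x)\subset B_r(x)$, then $\Theta_d(\tilde x,s)\le(r/s)\Theta_d(x,r)$. Iterating the definition of $\lambda(d)$, we therefore obtain
\begin{equation}\label{eq:decay}
\Theta_d(x,r)<\lambda(d)\quad\Longrightarrow\quad\Theta_d(x,s)\le\frac2\theta\Big(\frac sr\Big)^{2\beta}\Theta_d(x,r),\quad 0<s\le r .
\end{equation}
If $\Theta_d(x,r)<\frac12\lambda(d)$, this applies to all balls of radius $r/2$ with centre in $B_{r/2}(x)$. Morrey's Dirichlet growth theorem then gives
\begin{equation}\label{eq:morrey}
\Theta_d(x,r)<\tfrac12\lambda(d)\quad\Longrightarrow\quad\mbox{\eqref{eq:holder} holds, with $C$ independent of $d$.}
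\end{equation}
The point is that the threshold is uniform.

\begin{theorem}\label{thm:threshold}
$\inf_{d\in\cM}\lambda(d)>0$.
\end{theorem}

\begin{proof}
Suppose that $d_j\in\cM$ and $\lambda_j:=\lambda(d_j)\to0$. We derive a contradiction in six steps.

\medskip\noindent
{\em Step 1: Rescalings.}
Given $x_j\in\R^3$ and $r_j>0$, define a measure $\nu_j$ and a number $\sigma_j$ by
$$
\nu_j(O)=\frac1{\lambda_jr_j}\int_{x_j+r_jO}\psi(d_j,\nabla d_j),\qquad\sigma_j=\frac1{\lambda_j}\Big(\frac{r_j}{\ell(d_j)}\Big)^{1/2}.
$$
Then
\begin{equation}\label{eq:scale}
\lambda_j^{-1}\Theta_{d_j}(x_j+r_jx,r_js)=s^{-1}\nu_j(B_s(x))+\sigma_js^{1/2}.
\end{equation}
A {\em rescaling} consists of a subsequence of $(d_j)$, a choice of $(x_j,r_j)$, and a connected open set $U\subset\R^3$, such that $\sigma_j\to\sigma<\infty$ and $\nu_j\rightharpoonup\nu$ as Radon measures on $U$.

Consider a rescaling. We pass to further subsequences without comment. As $r_j\le\sigma_j^2\lambda_j^2\to0$, the domains $\Omega_j=(\Omega-x_j)/r_j$ converge to a set $\HH$ which is $\R^3$, an open half-space, or empty. Their boundaries converge locally in $C^1$. Let $\hat d_j(x)=d_j(x_j+r_jx)$, and let $\hat h_j$ be its molecular field in $\Omega_j$, extended by zero. Then
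\begin{equation}\label{eq:hsmall}
\|\hat h_j\|_2=r_j^{1/2}\|h(d_j)\|_2\le\sigma_j\lambda_j .
\end{equation}

If $U\subset\HH$, let $b_j$ be the mean of $\hat d_j$ over a fixed ball with closure in $U$. Otherwise $U\setminus\overline\HH$ contains a closed ball, and we take $b_j=e$. Set $w_j=\lambda_j^{-1/2}(\hat d_j-b_j)$, so that $\nu_j=\frac12A(\hat d_j)\nabla w_j:\nabla w_j\,dx$. By Poincar\'e's inequality, $w_j$ is bounded in $H^1_{\rm loc}(U)$. Hence $w_j\rightharpoonup w$ in $H^1_{\rm loc}(U)$, and $\hat d_j$ converges a.e.\ to a constant $b\in\Sp$. By \eqref{eq:h} with $\rho=1$ and by \eqref{eq:hsmall},
\begin{equation}\label{eq:wj}
\begin{gathered}
\dive(A(\hat d_j)\nabla w_j)=g_j\quad\mbox{in }\Omega_j,\\
|g_j|\le\lambda_j^{-1/2}|\hat h_j|+C\lambda_j^{1/2}|\nabla w_j|^2\to0\quad\mbox{in }L_{1,\rm loc}(U).
\end{gathered}
\end{equation}
Thus $\dive(A(b)\nabla w)=0$ in $U\cap\HH$, and $w=0$ in $U\setminus\HH$. In particular, $\nabla w$ is locally bounded in $U$. By lower semicontinuity,
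$$
\nu=\phi_b(\nabla w)\,dx+\mu
$$
with a Radon measure $\mu\ge0$, the {\em defect}. Its support $Z$ is relatively closed in $U$ and contained in $\overline\HH$.

\medskip\noindent
{\em Step 2: Structure of the Defect.}
We claim that every rescaling has the following properties.
\begin{itemize}
\item[i)] If $x\in Z$, $\bar B_s(x)\subset U$ and $\sigma s^{1/2}\le\frac14$, then $\nu(\bar B_s(x))\ge s/4$.
\item[ii)] For $q\in\overline\HH$ and $0\le\chi\in C_c^1(U)$ we have
\begin{equation}\label{eq:force}
\int\chi\,d\mu\le C\int|x-q||\nabla\chi|\,d\mu .
\end{equation}
\item[iii)] $Z$ is countably $\cH^1$-rectifiable and $\mu\ge\frac18\cH^1\res Z$. If $\mu\ne0$, then $\cH^1(Z)>0$.
\end{itemize}

To prove i), suppose that $\nu(\bar B_s(x))<s/4$. Then the quantity \eqref{eq:scale} is less than $\frac12$ for large $j$. By \eqref{eq:morrey}, the $w_j$ are uniformly H\"older continuous on $B=B_{s/4}(x)$, so they converge uniformly there. Let $\eta\in C_c^\infty(B)$. By the choice of $b_j$, we have $\eta w_j\in H_0^1(\Omega_j)$ for large $j$. We test \eqref{eq:wj} with $\eta w_j$, and the equation for $w$ with $\eta w$. This gives
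\begin{align*}
2\int\eta\,d\nu&=-\lim_{j\to\infty}\int A(\hat d_j)\nabla w_j:(w_j\otimes\nabla\eta)\\
&=-\int A(b)\nabla w:(w\otimes\nabla\eta)=2\int\eta\,\phi_b(\nabla w).
\end{align*}
So $\mu(B)=0$ and $x\notin Z$, which proves i).

As $\nabla w$ is locally bounded, i) and Proposition \ref{prop:gmt}a) give $\mu\ge\frac18\cH^1\res Z$. By i) and Vitali's covering lemma, the part of the $\delta$-neighbourhood of $Z$ lying in a given compact subset of $U$ is covered by $O(1/\delta)$ balls of radius $C\delta$. It therefore has volume $O(\delta^2)$.

To prove ii), let first $q\in\HH$. For large $j$ we have $(x-q)\cdot n\ge0$ on $\partial\Omega_j\cap\supp\chi$, so Lemma \ref{lem:poh} applies to $\hat d_j$. We divide \eqref{eq:poh} by $\lambda_j$. By \eqref{eq:hsmall}, the term containing $\hat h_j$ is $O(\lambda_j^{1/2})$. This yields \eqref{eq:force} with $\nu$ in place of $\mu$, and by continuity also for $q\in\overline\HH$. Now replace $\chi$ by $\chi\eta_\delta$. Here $0\le\eta_\delta\le1$ equals $1$ near $Z$, vanishes outside the $\delta$-neighbourhood of $Z$, and satisfies $|\nabla\eta_\delta|\le C/\delta$. The contribution of $\phi_b(\nabla w)\,dx$ is $O(\delta)$, and ii) follows.

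To prove iii), let $\bar B_s(x)\subset U$, and let $K$ be a connected component of the compact set $Z\cap\bar B_s(x)$. Suppose that $K$ does not meet $\partial B_s(x)$. In a compact metric space, a component is the intersection of the open and closed sets containing it. Hence there is a compact set $K'$ with $K\subset K'\subset Z\cap B_s(x)$ which is relatively open in $Z$. Choose $\chi=1$ near $K'$ and $\chi=0$ near $Z\setminus K'$. Then \eqref{eq:force} gives $\mu(K')=0$, which contradicts $Z=\supp\mu$. So every component meeting $B_{s/2}(x)$ has $\cH^1$-measure at least $s/2$. There are only finitely many of them, and Proposition \ref{prop:gmt}b) gives iii).

\medskip\noindent
{\em Step 3: A Line of Almost Least Density.}
There is a rescaling with $\mu\ne0$. Indeed, choose $(x_j,r_j)$ with
$$
\lambda_j\le\Theta_{d_j}(x_j,r_j)\le2\lambda_j,\qquad\Theta_{d_j}(x_j,\theta r_j)>\tfrac12\Theta_{d_j}(x_j,r_j).
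$$
A subsequence defines a rescaling on $U=B_1$ for which $\nu_j(B_1)\to\xi$ and $\xi+\sigma\ge1$. If $\mu=0$, then \eqref{eq:scale} and \eqref{eq:lindecay} give
$$
\tfrac12(\xi+\sigma)\le\theta^{-1}\nu(\bar B_\theta)+\theta^{1/2}\sigma\le\tfrac18\xi+\tfrac14\sigma,
$$
which is impossible.

For a rescaling with $\mu\ne0$, let $m$ be the density of the absolutely continuous part of $\mu$ with respect to $\cH^1\res Z$. Let $m_*$ be the infimum of $\operatorname{ess\,inf}m$ over {\em all} such rescalings. By iii) we have $\frac18\le m_*<\infty$, and by definition
\begin{equation}\label{eq:least}
\mu\ge m_*\cH^1\res Z\qquad\mbox{for every rescaling.}
\end{equation}
Choose a rescaling and a point $x\in Z$ at which Proposition \ref{prop:gmt}c) holds and $\frac18\le m_0:=m(x)<\frac32m_*$. Since $\nabla w$ is locally bounded, $s^{-1}\nu(x+s\,\cdot)$ converges to $m_0\cH^1\res\Lambda$ as $s\to0$. Magnification by the factor $1/s$ replaces $\sigma_j$ by $s^{1/2}\sigma_j$. A diagonal argument therefore produces a new rescaling, again denoted by $\nu_j$, with
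$$
U=\R^3,\qquad\sigma=0,\qquad\nu=m_0\cH^1\res\Lambda .
$$
From now on we use orthonormal coordinates $x=(x',x_3)$ in which $\Lambda$ is the $x_3$-axis.

\medskip\noindent
{\em Step 4: Choice of a Plane.}
We argue as in the rising sun lemma of F.~Riesz. The continuous non-decreasing functions $M_j(t)=\nu_j(\{|x'|<2,\ 0<x_3<t\})$ converge to $m_0t$, uniformly on $[0,1]$. Let $t_j$ be a maximum point of $M_j(t)-\frac32m_*t$ on $[0,1]$. Since $m_0<\frac32m_*$, we have $t_j\to0$. We shift the origin to $(0,t_j)$, which does not affect the limit $\nu$. For large $j$, the maximality of $t_j$ then reads
\begin{equation}\label{eq:slab}
\nu_j(\{|x'|<2,\ 0<x_3<s\})\le\tfrac32m_*s\qquad\mbox{for all }0<s\le\tfrac12 .
\end{equation}

\medskip\noindent
{\em Step 5: The Lowest Point of Concentration.}
Fix $\kappa\in(0,\frac12)$ with $3C_1m_*\kappa^2<\frac18$. Call a point $x$ {\em $j$-marked} if
$$
|x'|\le1,\qquad0<x_3\le\tfrac14,\qquad\nu_j(B_{\kappa x_3}(x))\ge\kappa x_3/8 .
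$$
For fixed $j$ we have $\nu_j(B_s(x))\le C_js^2$, since $\nabla d_j\in L_6$. So the $j$-marked points form a compact subset of $\{x_3>0\}$. For fixed $t\in(0,\frac14]$ we have $\nu(B_{\kappa t}(0,t))=2m_0\kappa t\ge\kappa t/4$, so $(0,t)$ is $j$-marked for large $j$. Hence, for large $j$, there is a $j$-marked point $(q_j',s_j)$ of least height $s_j>0$, and $s_j\to0$.

On the set $\{\frac12\le|x'|\le1,\ 0\le x_3\le\frac14\}$, the quantity \eqref{eq:scale} with $s=\frac14$ tends to zero uniformly. By \eqref{eq:decay}, so does $\sup_{s\le1/4}s^{-1}\nu_j(B_s(x))$. Consequently $|q_j'|<\frac12$ for large $j$.

We now magnify once more and put
$$
\tilde\nu_j(O)=s_j^{-1}\nu_j\big((q_j',0)+s_jO\big).
$$
By \eqref{eq:slab}, a subsequence defines a rescaling on $U=\{x_3>0\}$ with $\sigma=0$. Denote its limit by $\tilde\nu$. From here on, $w$, $b$, $\mu$, $Z$ and $\HH$ refer to this rescaling. By \eqref{eq:slab},
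\begin{equation}\label{eq:mass}
\tilde\nu(\{0<x_3<s\})\le\tfrac32m_*s\qquad\mbox{for all }s>0 .
\end{equation}
Let $o=(0,0,1)$. Since $(q_j',s_j)$ is $j$-marked, $\tilde\nu(\bar B_\kappa(o))\ge\kappa/8$. On the other hand, \eqref{eq:lindecay} and \eqref{eq:mass} give
$$
\int_{B_\kappa(o)}\phi_b(\nabla w)\le3C_1m_*\kappa^3<\kappa/8 .
$$
Therefore
\begin{equation}\label{eq:nonzero}
\mu(\bar B_\kappa(o))>0 .
\end{equation}

Next let $x$ be a point with $0<x_3<1$. By the minimality of $s_j$ and since $|q_j'|<\frac12$, the point $(q_j',0)+s_jx$ is not $j$-marked for large $j$. Hence $\tilde\nu(B_{\kappa x_3}(x))\le\kappa x_3/8$. With $s=\frac34\kappa x_3$ this gives $\tilde\nu(\bar B_s(x))\le s/6$, and $x\notin Z$ by i). Thus
\begin{equation}\label{eq:above}
Z\subset\{x_3\ge1\}.
\end{equation}

\medskip\noindent
{\em Step 6: The Defect Cannot End.}
By \eqref{eq:above}, $Z$ is closed in $\R^3$, and by i) we have $\tilde\nu(\bar B_{1/2}(x))\ge\frac18$ for each $x\in Z$. In view of \eqref{eq:mass}, the set $Z\cap\{x_3\le13\}$ is bounded, and hence compact. Proposition \ref{prop:gmt}d), together with \eqref{eq:least} and \eqref{eq:mass}, gives
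$$
\int_0^{12}\#(Z\cap\{x_3=t\})\,dt\le18 .
$$
So the set of those $t\in(2,12)$ for which the plane $\{x_3=t\}$ contains at most one point of $Z$ has measure at least $1$. We choose such a $t$ at which the monotone function $s\mapsto\mu(\{x_3<s\})$ is differentiable. Then $\mu(\{t<x_3<t+\delta\})=O(\delta)$.

Let $q$ be the point of $Z$ on this plane, or any point of $Z$ if there is none. Then $q\in\overline\HH$. With the convention $\sup\emptyset=0$, compactness gives
$$
\varepsilon(\delta):=\sup\{|x-q|:\ x\in Z,\ t\le x_3\le t+\delta\}\to0\qquad\mbox{as }\delta\to0 .
$$
Take $0\le\chi\in C_c^1(U)$ which, in a neighbourhood of $Z$, depends only on $x_3$, equals $1$ for $x_3\le t$, vanishes for $x_3\ge t+\delta$, and satisfies $|\nabla\chi|\le2/\delta$. Then \eqref{eq:force} yields
$$
\mu(\{x_3\le t\})\le C\,\varepsilon(\delta)\,\delta^{-1}\mu(\{t<x_3<t+\delta\})\to0 .
$$
As $t>2$, this contradicts \eqref{eq:nonzero}.
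\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:1}]
{\em Step 1: The Differentiated System.}
Let $a\in\cM$ and $J=(0,T)$. Let $(u,y-e)\in H^1(J;X_1)$ with $\frac12\le|y|\le2$, and suppose that $\bw=(v,w):=(\partial_tu,\partial_ty)$ belongs to $\EE(J)$. The time derivative of \eqref{eq:ext} is \eqref{eq:lin} with
\begin{align*}
f={}&(\Sigma(y)-\Sigma(a))[\nabla v,\partial_tw]+(\Sigma'(y)w)[\nabla u,w]+\partial_t\big(F_1(y)[z,z]\big),\\
g={}&(G(a)-G(y))[\nabla v,\partial_tw]-(G'(y)w)[\nabla u,w]+\partial_t\big(F_2(y)[z,z]\big)\\
&+\dive\big((A(y)-A(a))\nabla w+(A'(y)w)\nabla y\big).
\end{align*}
Since $\partial_tz=(v,\nabla w)$, we have pointwise
\begin{equation}\label{eq:point}
\begin{split}
|f|+|g|\le{}&C|y-a|\big(|\nabla v|+|\partial_tw|+|\nabla^2w|\big)+C|w|\big(|\nabla z|+|w|+|z|^2\big)\\
&+C\big(|z|+|\nabla a|\big)\big(|v|+|\nabla w|\big).
\end{split}
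\end{equation}
Suppose that $\|a\|_{H^2}+\|(u,y-e)\|_{X_1}+\|w\|_2\le K$ on $J$. Then $|\nabla z|+|w|+|z|^2$ is bounded in $L_2$, and $|z|+|\nabla a|$ is bounded in $L_6$. By Agmon's inequality and interpolation,
$$
\|w\|_\infty+\|v\|_3+\|\nabla w\|_3\le C\|\bw\|_{X_{1/2}}^{1/2}\|\bw\|_{X_1}^{1/2},
$$
and the norm of the right-hand side in $L_2(J)$ is at most $CT^{1/4}\|\bw\|_{\EE(J)}$. Thus
\begin{equation}\label{eq:nonlin}
\|(f,g)\|_{L_2(J\times\Omega)}\le C_K\big(\|y-a\|_{L_\infty(J\times\Omega)}+T^{1/4}\big)\|\bw\|_{\EE(J)} .
\end{equation}

{\em Step 2: Existence and Uniqueness.}
Take $a=d_0$ and $R\ge\|u_0\|_{H^1}+\|d_0\|_{H^2}$, and let $R_1\ge C_R\|(u_1,d_1)\|_{X_{1/2}}+1$. Let $\mathbb B$ be the set of all $\bw\in\EE(J)$ with $\bw(0)=(u_1,d_1)$ and $\|\bw\|_{\EE(J)}\le R_1$. It is closed, and it is non-empty by Theorem \ref{thm:mr}. For $\bw\in\mathbb B$ put
$$
(u,y)=(u_0,d_0)+\int_0^t\bw\,ds .
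$$
Then $\|(u,y)-(u_0,d_0)\|_{X_1}\le T^{1/2}R_1$, so Step 1 applies for small $T$. Let $\Phi(\bw)$ be the solution of \eqref{eq:lin} with the resulting $f,g$ and with initial value $(u_1,d_1)$. By \eqref{eq:nonlin}, $\Phi$ maps $\mathbb B$ into itself for small $T$.

Each term in $f$ and $g$ is a smooth function of $(y,a)$ times a product of the factors displayed in \eqref{eq:point}. To compare $\bw,\tilde\bw\in\mathbb B$, we exchange one factor at a time. Uniformly in $t$, the differences of $y$, $z$ and $\nabla z$ are bounded in $L_\infty$, $L_6$ and $L_2$, respectively, by $CT^{1/2}\|\bw-\tilde\bw\|_{\EE(J)}$. The remaining differences are estimated exactly as the factors themselves in Step 1. Hence $\Phi$ has Lipschitz constant at most $C(R,R_1)T^{1/4}$. It has a unique fixed point if $T=T(R,R_1)$ is small.

For this fixed point, the difference of the two sides of \eqref{eq:ext} lies in $H^1(J;X_0)$ and has vanishing time derivative. It is zero at $t=0$, by the definition of $(u_1,d_1)$ and because $d_1\perp d_0$. So \eqref{eq:ext} holds on $J$. Then $|y|-1$ solves the heat equation with zero initial and boundary values. Hence $|y|=1$, and $(u,y)$ is a strong solution.

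Conversely, the time derivative of any strong solution is a fixed point of $\Phi$, for large $R_1$ and small $T$. Moreover, a strong solution stays in $\cSM$. This gives uniqueness and the maximal interval of existence.

{\em Step 3: Continuation.}
Suppose that $t^+<\infty$ and that $(u,d-e)$ is bounded in $X_1$ on $[0,t^+)$. By the director equation, $\partial_td$ is bounded in $L_2$. Therefore
$$
\|d(t)-d(s)\|_\infty\le C\|d(t)-d(s)\|_2^{1/4}\|d(t)-d(s)\|_{H^2}^{3/4}\le C'|t-s|^{1/4}.
$$
Let $t_0<t<t^+$. We apply Theorem \ref{thm:mr} and \eqref{eq:nonlin} on $(t_0,t)$ with $a=d(t_0)$. For $\bw=(\partial_tu,\partial_td)$ this gives
$$
\|\bw\|_{\EE(t_0,t)}\le C'\|\bw(t_0)\|_{X_{1/2}}+C'(t^+-t_0)^{1/4}\|\bw\|_{\EE(t_0,t)},
$$
with $C'$ independent of $t_0$ and $t$. For $t_0$ close to $t^+$ the last term can be absorbed, so $\bw$ is bounded in $X_{1/2}$ on $[0,t^+)$. By Step 2 the solution then extends beyond $t^+$, a contradiction. This proves \eqref{eq:blow}.

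{\em Step 4: The Energy Inequality.}
We have $\frac d{dt}\sF(d)=-\int_\Omega h(d)\cdot\partial_td$. Testing the momentum equation with $u$ and using Lemma \ref{lem:poh}, we get
$$
\frac d{dt}\frac12\|u\|_2^2=-\int_\Omega S_L:\nabla u-\int_\Omega h(d)\cdot(u\cdot\nabla d).
$$
As $\cD_td=N+Vd$, identity \eqref{eq:accr} gives $\frac d{dt}\sE=-\int_\Omega Q(d;D,N)$. Now \eqref{eq:energy} follows from $|h(d)|\le C(|N|+|D|)$ and $\|\nabla u\|_2^2=2\|D\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Assertion a) follows from \eqref{eq:morrey} and Theorem \ref{thm:threshold}.

For b), let $\varepsilon=\sF(d)/\ell(d)$. If $\varepsilon=0$, then $d=e$. Since $|d-e|\le2$, we may therefore assume $0<2\varepsilon^{1/3}\le\varepsilon_0$. With $r=\varepsilon^{2/3}\ell(d)$ we have $\Theta_d(x,r)\le2\varepsilon^{1/3}$ for every $x$. By a), the oscillation of $d$ on $B_{r/4}(x)$ is at most $C\varepsilon^{1/6}$. By the inequalities of H\"older and Sobolev, the mean of $|d-e|$ over this ball is at most
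$$
Cr^{-1/2}\|d-e\|_6\le C(\sF(d)/r)^{1/2}=C\varepsilon^{1/6}.
$$
Hence $|d(x)-e|\le C\varepsilon^{1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
A map $d\in\cM$ which omits the value $-e$ is homotopic to $e$ relative to $\partial\Omega$, by normalizing $(1-s)d+se$. So a non-trivial $d$ satisfies $\|d-e\|_\infty=2$. By Theorem \ref{thm:2}b) there is $c_0>0$ such that
$$
\sF(d)\big(1+\|h(d)\|_2^2\big)\ge c_0\qquad\mbox{for all non-trivial }d\in\cM .
$$
Put $\varepsilon_1=c_0/2$. If $d$ is non-trivial and $\sF(d)\le\varepsilon_1$, then
\begin{equation}\label{eq:gap}
\sF(d)\,\|h(d)\|_2^2\ge c .
\end{equation}
If $\Omega$ is star-shaped, then \eqref{eq:poh} with $\chi=1$ on $\overline\Omega$ gives
\begin{equation}\label{eq:star}
\sF(d)\le C\|h(d)\|_2^2\qquad\mbox{for all }d\in\cM .
\end{equation}
In this case \eqref{eq:gap} also holds when $\sF(d)>\varepsilon_1$.

The director of a strong solution is continuous on $[0,t^+)\times\overline\Omega$, so it remains non-trivial. Moreover $0<\sF(d(t))\le\sE(t)\le\sE_0$. Under either hypothesis of the theorem, \eqref{eq:energy} and \eqref{eq:gap} therefore give $\dot\sE\le-c/\sE$.

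We also have $\dot\sE\le-c\,\sE$. If $\sE_0\le\varepsilon_1$, this follows from the previous inequality. If $\Omega$ is star-shaped, it follows from \eqref{eq:energy}, \eqref{eq:star} and Poincar\'e's inequality for $u$. Combining the two inequalities, we obtain
$$
\frac d{dt}\log(1+\sE^2)=\frac{2\dot\sE}{\sE+1/\sE}\le-c\qquad\mbox{on }[0,t^+).
$$
Hence $t^+\le c^{-1}\log(1+\sE_0^2)$, and \eqref{eq:blow} holds by Theorem \ref{thm:1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:4}]
Let $(u_0,d_0)\in\cSM$ be smooth, and let $d_0$ be homotopic to $e$ relative to $\partial\Omega$. Fix $x_0\in\Omega$ and put $b=d_0(x_0)$. Choose a smooth map $\varphi:\R^3\to\Sp$ with Hopf invariant $1$ and $\varphi=b$ outside $B_{1/2}$.

For small $\delta$, we interpolate between $d_0$ and $b$ with a cut-off function and normalize. This deforms $d_0$ inside $B_{2\delta}(x_0)$ into a smooth map which equals $b$ on $B_\delta(x_0)$ and whose gradient is bounded independently of $\delta$. On $B_\delta(x_0)$ we then replace this map by $\varphi((x-x_0)/\delta)$.

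The resulting map $d_0^\delta$ is smooth and has Hopf invariant $1$, and $\|d_0^\delta-d_0\|_{H^1}^2=O(\delta)$. As nothing has changed near the boundary, $(u_0,d_0^\delta)\in\cSM$. For $(u_0,d_0)=(0,e)$, Theorem \ref{thm:3} gives $t^+=O(\delta^2)$, which is a). If $\Omega$ is star-shaped, Theorem \ref{thm:3} applies to $(u_0,d_0^\delta)$ without any smallness condition. This gives b), since for non-trivial $d_0$ we may take $d_0^j=d_0$.
\end{proof}

\end{document}
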